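# Heavy-Meson Decay Constants from Borel Sum Rules: A Convergent Algorithm for the Effective Continuum Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expanding the effective continuum threshold in powers of the Borel mass, under a boundedness constraint, turns the dual-mass fit of Lucha, Melikhov, and Simula into a procedure that has a rigorous systematic error and converges to the exact decay constant. For their original polynomial Ansätze, we prove the empirical band rule for windows at large Borel parameter. We also show that, in the harmonic oscillator, these Ansätze converge at high degree to a wrong value, which we find in closed form.

**Quark–Hadron Duality.** A Borel sum rule [1] yields the decay constant $f_P$ of a heavy pseudoscalar meson of mass $M_P$ in two steps. One computes the correlator $\Pi(\tau)$ from the operator product expansion (OPE), $\tau$ being the inverse square of the Borel mass. One then removes the excited states by subtracting the perturbative spectral density above an effective threshold $s_{\rm eff}$. This paper concerns the error of the second step.

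We measure $s$ from $M_P^2$, put $\rho(s)\equiv\rho_{\rm pert}(M_P^2+s)$ and $R\equiv f_P^2M_P^4$, and define
$$F(\tau)\equiv e^{M_P^2\tau}\,\Pi(\tau)=R+C(\tau),\qquad C(\tau)\equiv\int_{[\Delta,\infty)}e^{-s\tau}\,d\sigma(s),\qquad G(\tau,z)\equiv\int_z^\infty ds\,\rho(s)\,e^{-s\tau}.$$
Here $\sigma$ is the spectral measure of the excited states and $\Delta$ is the gap. A trial threshold $s_{\rm eff}=M_P^2+p(\tau)$ gives the dual decay constant and dual mass through
$$D(\tau)\equiv f_{\rm dual}^2M_P^4=F(\tau)-G(\tau,p(\tau)),\qquad M_{\rm dual}^2-M_P^2=-D'/D. \tag{1}$$
It is fixed by minimizing, among thresholds with $D>0$, the quantity
$$\chi[p]\equiv\|D'/D\|. \tag{2}$$
The norm is that of $L^2$ on the Borel window $W=[\tau_1,\tau_2]$, of width $w$. We read off the result at the upper end: $R_n\equiv D(\tau_2)$ for the best Ansatz of degree $n$.

Building on the mass criterion of [2], Lucha, Melikhov, and Simula (LMS) took $p$ to be a polynomial in $\tau$ [3–6]. They obtained the systematic errors of $f_{D_{(s)}}$ and $f_{B_{(s)}}$ from the band spanned by $n=1,2,3$ [5,6]. As they stress, this rule rests on numerical tests in potential models. They also found instabilities at higher degree, and concluded that no systematic procedure converging to the exact threshold can be constructed [3].

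Rigorous bounds on spectral integrals have since been obtained from convex programs that use no effective threshold [7]. Fitted thresholds remain in use for decay constants [8], but we know of no error bound or convergence theorem for them. We provide both, and then determine the error of the original algorithm in two limits.

**The Exact Effective Threshold.** We make two assumptions.

(A) The measure $\sigma$ is positive and polynomially bounded, and $\sigma([\Delta,\Delta+x])\sim Ax^\nu$ as $x\to0^+$, with $A>0$ and $\nu\ge0$. An isolated level has $\nu=0$. A $P$-wave threshold such as $B^*\pi$ has $\nu=5/2$.

(B) There are numbers $0<h\le a<\Delta<b$ such that $\rho$ is polynomially bounded on $[a,\infty)$, positive on $[a,b]$, and analytic near the rectangle
$$V\equiv\{a\le{\rm Re}\,s\le b,\ |{\rm Im}\,s|\le h\}.$$
Nothing else about the loop order or the mass scheme is used.

Let $|\tau|$ be large, with $|\arg\tau|\le\pi/8$, and let $z$ lie in a small complex neighbourhood of $[a,b]$. In $G$, integrate from $z$ straight to a fixed real point slightly beyond $b$, and then along the real axis. On this path ${\rm Re}\,[(s-z)\tau]\ge c\,|s-z||\tau|$, where $c$ denotes a positive constant throughout. Replacing $\rho(s)$ by $\rho(z)$ therefore gives
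$$Y(\tau,z)\equiv-\log G(\tau,z)=z\tau+\log\tau-\log\rho(z)+O(1/\tau). \tag{3}$$
For $y/\tau$ near $[a,b]$, Rouché's theorem and Cauchy's estimates show that $Y(\tau,Z)=y$ has an analytic solution with
$$Z(\tau,y)=\frac{y-\log\tau+O(1)}{\tau},\qquad \partial_yZ=\frac{1+O(1/\tau)}{\tau}. \tag{4}$$
By (A) and dominated convergence, uniformly in the sector,
$$C(\tau)=\tau e^{-\Delta\tau}\int_0^\infty dx\,\sigma([\Delta,\Delta+x])\,e^{-x\tau}\sim A\,\Gamma(\nu+1)\,\tau^{-\nu}e^{-\Delta\tau}. \tag{5}$$
The *exact* threshold $z_*$ is defined by $G(\tau,z_*)=C(\tau)$. It is thus analytic in the sector for large $|\tau|$, where
$$z_*(\tau)=Z(\tau,-\log C)=\Delta+\frac{(\nu-1)\log\tau+O(1)}{\tau}. \tag{6}$$
In particular, it stays bounded, which no nonconstant polynomial in $\tau$ does. We build this property into the Ansatz.

**A Convergent Algorithm and Its Systematic Error.** Choose $0<\tau_0<\tau_1$ and $\alpha\ge2$, and define
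$$u\equiv(\tau/\tau_0)^\alpha-1,\qquad\Omega\equiv\{|\arg\tau|<\pi/(2\alpha),\ {\rm Re}\,u>0\}.$$
We call a threshold *admissible* if
$$p(\tau)=\sum_{j=0}^n s_j\left(\frac{\tau_0}{\tau}\right)^{\alpha j},\qquad s_j\in\mathbb R,\qquad p(\Omega)\subset V. \tag{7}$$
The variable $\xi\equiv1-2(\tau_0/\tau)^\alpha$ maps $\Omega$ onto the unit disc. Hence $p$ is a polynomial in $\xi$, and the constraint consists of linear inequalities for the $s_j$, imposed on $|\xi|=1$. Stabilizing an analytic continuation by a prescribed bound is an old idea [9]. Here it is applied to the threshold, on which the dual correlator depends nonlinearly.

In this section, $D$ and $\chi$ are computed from an OPE approximation $\widehat F$ with $|\widehat F-F|\le\varepsilon$ on $W$. Let $u_1,u_2$ be the values of $u$ at $\tau_1,\tau_2$, and fix
$$K_0\ge F(\tau_0)+\int_a^\infty ds\,|\rho(s)|\,e^{-s\tau_0}+h\max_V|\rho|,\qquad K\equiv2K_0+\varepsilon,\qquad\gamma\equiv\frac2\pi\sqrt{u_2^2-u_1^2}.$$

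**Result 1.** *(i) Let $p$ be any admissible threshold with $D>0$ on $W$, and put*
$$\widehat R\equiv D(\tau_2),\qquad\eta\equiv\varepsilon+\widehat R\,\big(e^{\sqrt w\,\chi[p]}-1\big).$$
*If $\eta<K$, then*
$$|\widehat R-R|\le K\inf_{\tau\ge\tau_2}\Big[(\eta/K)^{\gamma(\tau_0/\tau)^\alpha}+e^{-a(\tau-\tau_0)}\Big]. \tag{8}$$

*(ii) Suppose also that $|\widehat F'-F'|\le\varepsilon/w$ on $W$, and that duality holds in the weak form*
$$a<z_*(\tau)<b\quad\text{for all }\tau\ge\tau_0. \tag{9}$$
*Then there is an $\alpha_0$ such that, for every fixed $\alpha\ge\alpha_0$, large $n$, and small $\varepsilon$, the admissible minimizers of $\chi$ give*
$$|R_n-R|\le c_1\exp\Big\{-c_2\big[\min\big(n,\log(K_0/\varepsilon)\big)\big]^{1/(1+\alpha)}\Big\}. \tag{10}$$
*The positive constants $\alpha_0,c_1,c_2$ do not depend on $n$ or $\varepsilon$.*

*Proof of (i).* On $\Omega$ we have $|{\rm Im}\,\tau|\le{\rm Re}\,\tau$. We also have ${\rm Re}\,\tau\ge\tau_0$, because $\cos\alpha\theta\le\cos^\alpha\theta$ for $|\alpha\theta|<\pi/2$. Positivity then gives $|F(\tau)|\le F(\tau_0)$.

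In $G(\tau,p)$, integrate vertically from $p$ to ${\rm Re}\,p$ and then along the real axis. On the vertical part ${\rm Re}(s\tau)\ge0$, since $h\le a$. Thus $|F-G|\le K_0$, and the analytic function
$$H(\tau)\equiv F(\tau)-G(\tau,p(\tau))-\widehat R$$
obeys $|H|\le K$ on $\Omega$. On $W$, the Cauchy–Schwarz inequality gives $|\log(D/\widehat R)|\le\sqrt w\,\chi$, so that $|H|\le\eta$ there.

The two-constants theorem [10] states that these bounds imply $|H|\le K(\eta/K)^{m(u)}$, where $m$ is the harmonic measure of the slit $[u_1,u_2]$ in the half-plane ${\rm Re}\,u>0$. Explicitly,
$$m(u)=\frac{{\rm Re}\,I(u)}{I(u_2)},\qquad I(u)\equiv\int_u^\infty\frac{dv}{\sqrt{(v^2-u_1^2)(v^2-u_2^2)}},$$
since ${\rm Re}\,I$ vanishes on the imaginary axis and is constant on the slit. For $u\ge u_2$ we have $I(u)\ge1/u\ge(\tau_0/\tau)^\alpha$. The inequality $v^2-u_1^2\ge v^2(1-u_1^2/u_2^2)$ gives $I(u_2)\le1/\gamma$. Hence $m\ge\gamma(\tau_0/\tau)^\alpha$.

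Finally, $R-\widehat R=H-(C-G)$, and $|C-G|\le K_0e^{-a(\tau-\tau_0)}$ for real $\tau\ge\tau_0$. This proves (8).

*Proof of (ii).* By (6), there is a $T$ such that $z_*$ is analytic and close to $\Delta$ for $|\tau|\ge T$, $|\arg\tau|\le\pi/8$. By (9) and the implicit-function theorem, $z_*$ is also analytic near $[\tau_0,T]$, with values inside $V$. The set $\Omega\cap\{|\tau|\le T\}$ shrinks to this segment as $\alpha\to\infty$. For large $\alpha$, therefore, $z_*$ is analytic in $|\xi|<1$ and continuous on $|\xi|\le1$, and its range is a compact subset of the interior of $V$.

Let $p_n$ be the average of the Taylor polynomials of $z_*(\xi)$ of degrees $N,\dots,2N-1$, with $N=\lfloor n/2\rfloor$. This is twice one Fejér mean minus another, so $p_n\to z_*$ uniformly on the closed disc. Thus $p_n$ is admissible for large $n$.

The window is a compact subset of the open disc. There, $p_n-z_*$ and its derivative are $O(e^{-cn})$, whence $\chi[p_n]=O(e^{-cn}+\varepsilon)$. Every admissible $p$ with $\chi[p]\le\chi[p_n]$ consequently has $\eta=O(e^{-cn}+\varepsilon)$. Choosing $\tau=\tau_0[\log(K/\eta)]^{1/(1+\alpha)}$ in (8) gives (10) for all such $p$. In particular, their $D$ stays away from zero. They therefore form a compact set, and the minimum is attained. ∎

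Three remarks are in order.

(a) As $n\to\infty$ and $\varepsilon\to0$, the fitted threshold itself tends to $z_*$ on $W$, because $D\to R$ there and $\rho>0$.

(b) One need not know $\alpha_0$ or verify (9) in order to trust (8). One may try several $\alpha$ and keep the smallest bound.

(c) LMS observed that a threshold reproducing $M_P$ exactly can still give a wrong $f_P$ [11]. By (8), no admissible threshold does this when the correlator is exact.

**Polynomials in $\tau$: The Band of Low Degrees.** We return to the original Ansätze. From now on we use the exact correlator, so that only the intrinsic error remains.

Take $W=[T-w,T]$, put $t\equiv\tau-T$, and minimize (2) over polynomials in $\tau$ of degree at most $n$ with $a\le p\le b$ on $W$. Let $\mathcal P_{n+1}$ be the monic orthogonal polynomial of degree $n+1$ for the weight $e^{-2\Delta t}$ on $[-w,0]$. Its zeros are negative, so
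$$\kappa_n\equiv\Delta\int_0^\infty dt\,e^{-\Delta t}\,\mathcal P_{n+1}(t)>0.$$
For $w\to0$, this constant tends to $(n+1)!/\Delta^{n+1}$.

**Result 2.** *Assume (A) and (B), with $\nu\ne1$. For fixed $n\ge0$ and $w$, and $T\to\infty$,*
$$R_n-R=(-1)^n\,(\nu-1)\,\kappa_n\,\frac{\log T}{T^{n+1}}\,C(T)\,[1+o(1)]. \tag{11}$$

*Proof.* Cauchy's estimates applied to (6) give
$$\beta\equiv\frac{T\,z_*^{(n+1)}(T)}{(n+1)!}\sim(-1)^{n+1}(\nu-1)\frac{\log T}{T^{n+1}}.$$
They also show that the next derivative is smaller by a factor $O(1/T)$. Write $p$ as the degree-$n$ Taylor polynomial of $z_*$ at $T$ plus $\beta q(t)/T$, with $\deg q\le n$. Then, in the $C^1$ norm on $W$,
$$T(p-z_*)=\beta\,[q-t^{n+1}+O(1/T)].$$
Insert (3) and (5) into the identity $D-R=C\,[1-e^{Y(\tau,z_*)-Y(\tau,p)}]$. *Provided that* $\beta q\to0$, this gives, again in $C^1$,
$$D-R=\beta\,C(T)\,\big[e^{-\Delta t}(q-t^{n+1})+o(1+\|q\|)\big]. \tag{12}$$

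We must show that the global minimizer meets this proviso. All allowed $p$ have $D=R+o(1)$. Comparison with $q=0$ shows that the minimizer has $\chi=o(C(T))$. Its $D$ is therefore constant up to $o(C(T))$, and
$$G(\tau,p(\tau))=C(T)\,[\lambda+e^{-\Delta t}+o(1)],\qquad\lambda\equiv\frac{G(T,p(T))}{C(T)}-1>-1. \tag{13}$$
Take a sequence of $T$ along which $\lambda\to\lambda_\infty\in[-1,\infty]$. Put $y_0\equiv-\log[(\lambda+2)C(T)]$, so that $y_0/T=\min(p(T),\Delta)+o(1)$. At each fixed $t<0$, Eqs. (4) and (13) give
$$p(\tau)=Z(\tau,y_0)-\frac{\psi(t)+o(1)}{(\lambda+2)\,T},\qquad\psi(t)\equiv(\lambda_\infty+2)\log\frac{\lambda_\infty+e^{-\Delta t}}{\lambda_\infty+2}.$$
For $\lambda_\infty=\infty$, read $\psi=e^{-\Delta t}-2$.

Now take the divided difference of order $n+1$ at distinct nodes $t_0,\dots,t_{n+1}\in[-w,0)$. It annihilates $p$. Since $Z(\tau,y_0)=y_0/\tau+O(T^{-1}\log T)$ on a disc $|\tau-T|\le cT$, the divided difference of $Z$ is $(-1)^{n+1}y_0T^{-n-2}[1+o(1)]$. Hence
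$$\psi[t_0,\dots,t_{n+1}]=\lim\,(-1)^{n+1}(\lambda+2)\,y_0\,T^{-n-1}.$$
The right-hand side does not depend on the nodes, so $\psi$ is a polynomial. But $\psi'$ is a nonzero multiple of $1/(1+\lambda_\infty e^{\Delta t})$, or of $e^{-\Delta t}$ if $\lambda_\infty=\infty$. This forces $\lambda_\infty=0$. By (13), $G/C\to1$ uniformly. By (3), $T(p-z_*)\to0$, and so $\beta q\to0$.

For the minimizer, as for every fixed $q$, Eq. (12) now gives
$$\frac{R\,\chi}{|\beta|\,C(T)}=\big\|[e^{-\Delta t}(q-t^{n+1})]'\big\|+o(1+\|q\|).$$
The function inside the norm is $\Delta e^{-\Delta t}$ times a monic polynomial of degree $n+1$, and each such polynomial arises from exactly one $q$. The minimizing $q$ is therefore bounded. It tends to the solution of
$$[e^{-\Delta t}(q-t^{n+1})]'=\Delta e^{-\Delta t}\,\mathcal P_{n+1}(t).$$
Integrating over $t>0$ yields $q(0)=-\kappa_n$. Setting $t=0$ in (12) proves (11). ∎

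For sufficiently large $T$, this has three consequences.

(a) Each additional degree reduces the error by a factor of order $1/T$. This explains the gain over a constant threshold.

(b) The errors alternate in sign, so the band spanned by $n=1,2,3$ does contain the exact decay constant.

(c) The degrees $n=2,3$ alone also enclose it. Their band is narrower by the factor $\kappa_2/(\kappa_1T)$, which is $3/(\Delta T)$ for a narrow window.

**Polynomials in $\tau$: The Limit of High Degree.** In a fixed window, raising the degree eventually has a different effect. We show this for the three-dimensional harmonic oscillator, the standard test of the method [3,11,12].

We set the frequency and $R$ equal to 1. Thresholds are now measured from zero energy, so the ground state lies at $3/2$. Then
$$F(\tau)=(1-e^{-2\tau})^{-3/2},\qquad\rho(E)=\sqrt{E/2\pi},$$
and $D(\tau)=\mathcal D(\tau,p(\tau))$, where
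$$\mathcal D(\tau,z)=e^{3\tau/2}\left[\int_0^zdE\,\rho(E)\,e^{-E\tau}-B(\tau)\right],\qquad B(\tau)\equiv(2\tau)^{-3/2}-(2\sinh\tau)^{-3/2}>0. \tag{14}$$
Put $r_*\equiv F(\tau_1+\tau_2)$. To make sure that a minimum exists, we search among the polynomials $p>0$ with $r_-\le D\le r_+$ on $W$. The limits are arbitrary subject to $0<r_-<r_*<r_+<F(\tau_2)$, where $F(\tau_2)$ is the elementary positivity bound on $R$.

**Result 3.** *For every window with $\sqrt{\tau_1\tau_2}<\pi/2$,*
$$\lim_{n\to\infty}\frac{R_n}{R}=r_*=\left[1-e^{-2(\tau_1+\tau_2)}\right]^{-3/2}>1. \tag{15}$$

The limit is what the correlator gives at $\tau_1+\tau_2$ with *no continuum subtraction at all*.

*Proof.* For $r\in[r_-,r_+]$, define $z_r$ by $\mathcal D(\tau,z_r(\tau))=r$. It exists for $0\le\tau<\tau_r$, where $F(\tau_r)=r$, with $\tau_r=\infty$ if $r\le1$. Every $z_r$ has $\chi=0$. We show that the fit selects the $z_r$ that polynomials approximate best, and then identify it.

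*Step 1: reduction to linear approximation.* Define
$$\mu_r(\tau)\equiv(\partial_z\log\mathcal D)(\tau,z_r),\qquad d_n(r)\equiv\min_{\deg q<n}\|\mu_r\,(z_r'-q)\|.$$
With $S\equiv-\partial_\tau\mathcal D/\partial_z\mathcal D$, we have
$$z_r'=S(\tau,z_r),\qquad D'/D=(\partial_z\log\mathcal D)(\tau,p)\,[p'-S(\tau,p)]. \tag{16}$$
Let $\chi_n$ be the minimum of $\chi$ at degree $n$.

For fixed $r\in(r_-,r_+)$, take $p'$ equal to the optimal $q$, with $p(\tau_2)=z_r(\tau_2)$, and put $\zeta\equiv p-z_r$. With the weight $\mu_r^2$, the function $\zeta'$ is orthogonal to all polynomials of degree below $n$, while $-\zeta(\tau)$ is its scalar product with $\mathbf 1_{[\tau,\tau_2]}/\mu_r^2$. The latter functions form a compact family in $L^2$, so polynomials approximate them uniformly well. Hence $\max|\zeta|=o(\|\zeta'\|)$. Thus $p$ is allowed for large $n$, and (16) gives $\chi_n\le[1+o(1)]\,d_n(r)\to0$.

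Conversely, let $p$ be a minimizer, and put $\zeta\equiv p-z_{R_n}$. From $D-R_n=O(\chi_n)$ we get $\max|\zeta|=O(\chi_n)$. Then (16) gives $\|\zeta'\|=O(\chi_n)$. The function $S(\tau,p)-S(\tau,z_{R_n})$ therefore has a derivative of norm $O(\chi_n)$. By Jackson's inequality [13], it lies within $O(\chi_n/n)$ in $L^2$ of a polynomial of degree below $n$. Now (16) gives $d_n(R_n)\le[1+o(1)]\,\chi_n$. Altogether,
$$d_n(R_n)\le[1+o(1)]\,d_n(r)\quad\text{for every fixed }r\in(r_-,r_+). \tag{17}$$

*Step 2: singularities of $z_r$.* Write $z_r=v^2/\tau$. The defining equation becomes
$$Q(v)\equiv\frac4{\sqrt\pi}\int_v^\infty dx\,x^2e^{-x^2}=U_r(\tau),$$
where
$$U_r\equiv(2\tau e^{-\tau})^{3/2}(F-r)=e^{-\ell}-r\,(2\tau e^{-\tau})^{3/2},\qquad\ell\equiv\frac32\log\frac{\sinh\tau}{\tau}.$$
The entire function $Q$ has the single critical value 1 and the finite asymptotic values 0 and 2. Its inverse can therefore be continued along every path avoiding these three values [10]. We look for them in the half-strip $\Sigma\equiv\{{\rm Re}\,\tau>0,\ |{\rm Im}\,\tau|<\pi/2\}$. By symmetry, we may take $\theta\equiv\arg\tau\ge0$.

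The product formula for $\sinh$ gives
$$\ell=\frac32\sum_{j\ge1}\int_0^1\frac{\tau^2\,dx}{\pi^2j^2+x\tau^2},$$
so $\ell\ne0$ and $0\le\arg\ell\le2\theta$. Moreover, ${\rm Im}\,\ell=\frac32(\arg\sinh\tau-\theta)<3\pi/4$. Consequently
$$1-e^{-\ell}=\ell\int_0^1dx\,e^{-x\ell}$$
is nonzero, with argument in $(-3\pi/4,2\theta]$. Its imaginary part is nonnegative, so the argument lies in $[0,2\theta]$. The same then holds for $2-e^{-\ell}$. For $k=1,2$ it follows that
$$-\frac{3\pi}4<\arg\frac{k-e^{-\ell}}{(2\tau e^{-\tau})^{3/2}}\le\frac\theta2+\frac32\,{\rm Im}\,\tau<\pi.$$
The equation $U_r=k$ would make this ratio equal to $-r$, which is thus impossible. The equation $U_r=0$ requires $e^{-2\tau}$ to be real, so in $\Sigma$ it holds only at $\tau_r$. Hence $z_r$ is analytic in $\Sigma\setminus[\tau_r,\infty)$.

At $\tau_r$, the function $z_r$ grows only logarithmically. This follows by inverting $-\log Q(v)=v^2-\log v+O(1)$, valid for large ${\rm Re}\,v^2$ and ${\rm Re}\,v>0$.

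Near the origin, $B=2^{-7/2}\sqrt\tau\,[1+O(\tau^2)]$. By (14), $z_r$ is there an analytic function of $\sqrt\tau$ and $r$. Since $z_r(0)\propto r^{2/3}$, we find
$$z_r=z_r(0)+g_r\sqrt\tau+\cdots,\qquad g_r=\frac{2^{-7/2}}{\rho(z_r(0))}\propto r^{-1/3}. \tag{18}$$

*Step 3: comparison of the approximation errors.* We use Darboux's method. Map $W$ linearly onto $-1\le x\le1$, and put $\Phi\equiv x+\sqrt{x^2-1}$, with $|\Phi|>1$ off $W$. The $k$th Chebyshev coefficient of a function $\phi$ is $(\pi i)^{-1}\oint\phi\,\Phi^{-k-1}d\Phi$.

Let $\Lambda$ be the value of $|\Phi|$ at $\tau=0$. The ellipse $|\Phi|=\Lambda$ has vertices $0$ and $\tau_1+\tau_2$ and semiminor axis $\sqrt{\tau_1\tau_2}$, so it lies in $\Sigma\cup\{0\}$. We may therefore push the contour to a slightly larger ellipse, wrapping it around the cuts $\tau\le0$ and $\tau\ge\tau_r$. Fix a small $\delta>0$. By compactness, the following estimates are uniform in $r$.

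If $r\le r_*-\delta/2$, the right cut can be kept outside the contour. The function $z_r'-g_r/(2\sqrt\tau)$ is bounded and has a jump $O(|\tau|^{1/2})$ across the left cut. Its coefficients are therefore $O(k^{-3/2}\Lambda^{-k})$. On the other hand, the generating function of the Legendre polynomials gives
$$\tau^{-1/2}\propto\sum_{k\ge0}(-\Lambda)^{-k}P_k(x),$$
so the $L^2$ approximation error of $\tau^{-1/2}$ has the exact order $n^{-1/2}\Lambda^{-n}$. Thus
$$d_n(r)=\frac{g_r}2\,[1+O(1/n)]\,\min_{\deg q<n}\|\mu_r\,(\tau^{-1/2}-q)\|. \tag{19}$$
The weight $\mu_r$ decreases pointwise with $r$. Indeed, if $z_0(\tau)>0$ is the zero of $\mathcal D(\tau,\cdot)$, then
$$\frac1{\mu_r}=\int_0^{z_r-z_0}dE\,\sqrt{1-E/z_r}\;e^{E\tau},$$
which increases with $z_r$. Put $r'\equiv r_*-\delta/2$. For all $r\le r_*-\delta$, Eqs. (18) and (19) give
$$\frac{d_n(r)}{d_n(r')}\ge\left(\frac{r_*-\delta/2}{r_*-\delta}\right)^{1/3}-o(1).$$
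By (17), $R_n>r_*-\delta$ for large $n$.

If $r\ge r_*+\delta$, the right cut starts before $\tau_1+\tau_2$, and $U_r<0$ on it. For real $v^2$, either $0<Q(v)<2$ or ${\rm Re}\,Q(v)=1$. Hence ${\rm Im}\,z_r(\tau+i0)$ never vanishes on the cut, and it has a fixed sign. The integral along this cut is then at least $c\,\Lambda_1^{-k}$ in modulus, for some $\Lambda_1<\Lambda$. The rest of the contour contributes $O(\Lambda^{-k})$.

Integrating the best approximation to $z_r'$ approximates $z_r$ uniformly to $O(d_n(r))$ by a polynomial of degree $n$. The Chebyshev coefficient of index $n+1$ is thus $O(d_n(r))$, and so $d_n(r)\ge c\,\Lambda_1^{-n}$. This gives $d_n(r)/d_n(r')\to\infty$. By (17), $R_n<r_*+\delta$ for large $n$. ∎

The bias (15) can be substantial, and the Ansatz (7) removes it.

(a) For the window $0.7\le\tau\le1.2$ of [3], $r_*=1.035$. The limiting decay constant is 1.7% too large.

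(b) The heavy-meson windows of [5] run from a ground-state share of 10% to one of about 50%. In the oscillator, this means $e^{-2\tau_1}=1-0.1^{2/3}$ and $e^{-2\tau_2}=1-0.5^{2/3}$. Then $r_*=1.67$, and the limiting decay constant is *29% too large*.

(c) Result 1 applies to the oscillator in every window. Assumptions (A) and (B) hold with $\Delta=2$ and $\nu=0$. In view of (6), condition (9) holds for suitable $a,b$ if the exact threshold always lies above the ground state, that is, if $\mathcal D(\tau,3/2)<1$.

To check this, put $\rho_0\equiv\rho(3/2)=\sqrt{3/(4\pi)}\approx0.489$. For $\tau\le\log2$, convexity of the exponential in (14) gives
$$\mathcal D(\tau,3/2)\le\tfrac15\,\rho_0\,(3+2e^{3\tau/2})<0.85.$$
For $\tau\ge\log2$, the function $\tau C(\tau)$ decreases, being a positive combination of the terms $\tau e^{-2j\tau}$ with $j\ge1$. It is therefore at most $[(4/3)^{3/2}-1]\log2<0.38$. Hence $\mathcal D(\tau,3/2)\le1+C-\rho_0/\tau<1$.

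**Summary and Conclusions.**

**1.** For thresholds of the form (7), the deviation of the dual mass from $M_P$ bounds the error of $f_P$ rigorously, through (8). Under the weak duality condition (9), the fit converges to the exact decay constant in a fixed window as the degree grows and the OPE error tends to zero. The convergent procedure sought in [3] thus exists, once positivity and a gap are taken into account.

**2.** The band rule behind the systematic errors of [5,6] is a theorem for windows at large $\tau$, where the linear Ansatz can be dropped to obtain a narrower band. In a fixed window, however, polynomials in $\tau$ need not approach the true value. In the oscillator they converge to (15), while the Ansatz (7) converges to the exact result.

**3.** These results improve the extraction method; we give no new numerical values of $f_{D_{(s)}}$, $f_{B_{(s)}}$, or $m_b$. Result 2 is asymptotic and does not certify the band in present QCD windows. Result 3 is proved for the oscillator only. The bound (8) takes the OPE error as an input. Its constants are not optimized, and we do not claim that it is tighter than the threshold-free bounds of [7].
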